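\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
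\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Var}[Thm]{Variant}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{note}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Base Change Criteria for $(\fg,K)$-modules over Commutative Rings}
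\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the functor $I$ and its derived functor to commute with base change. For smooth pairs, we allow arbitrary commutative rings, non-flat algebras, and unbounded complexes. For general pairs with finitely generated Lie algebras over a Noetherian ring, we determine all flat algebras for which the base change formula holds. We also obtain a non-flat base change theorem for $A_\fq(\lambda)$.
\end{abstract}

\section{Introduction}
\subsection{Background and aims}
Let $(\fq,M)\to(\fg,K)$ be a map of Harish-Chandra pairs over a commutative ring $k$. The forgetful functor $\cF$ from $(\fg,K)$-modules to $(\fq,M)$-modules has a right adjoint $I=I^{\fg,K}_{\fq,M}$. Over $\bC$, relative Lie algebra cohomology, the Zuckerman functors, and cohomological induction are all instances of its derived functor $\bR I$ (\cite{KV}). To use $\bR I$ for rational models, integral models, or families of representations, one has to know how it behaves under a ring homomorphism $k\to k'$.

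Januszewski studied this question for fields of characteristic $0$ in \cite{Ja}. Hayashi constructed $I$ and $\bR I$ over commutative rings in \cite{H2} and \cite{H3}. In \cite{H1} Theorems C and D, he proved that $I$ commutes with base change, and that $\bR I$ does so on complexes bounded below, if $k$ is Noetherian, $k'$ is flat, and
\begin{enumerate}
\item[(i)] the map $\fk\oplus\fq\to\fg$ is onto;
\item[(ii)] the $k$-modules $\fq$ and $\fg$ are finitely generated.
\end{enumerate}
He also treated finite projective algebras $k'$, for which no other hypothesis is needed (\cite{H1} Variant G). For unbounded complexes and general flat $k'$, his formula is stated for ind-coherent complexes (\cite{H1} Theorem E). He identifies these with the derived category for reductive groups over fields of characteristic $0$. In \cite{H4}, he found an example over $\bZ$ where (i) and the formula both fail. Flat base change for the geometric construction by twisted $\mathcal D$-modules was proved by Hayashi and Januszewski in \cite{HJ}.

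This paper has two aims. The first is to remove the Noetherian, flatness, and boundedness hypotheses. The second is to decide for which $k'$ the formula remains true when (i) fails.

For a complex $V$ of $(\fq,M)$-modules and a complex $E$ of $k$-modules, the counit of the adjunction induces a morphism
\[\pi_{V,E}:\bR I(V)\Lt E\to\bR I(V\Lt E).\]
\begin{defn}
We say that \emph{base change along $k\to k'$ holds at $V$} if $\pi_{V,k'}$ is an isomorphism.
\end{defn}
Write $I_{k'}=I^{\fg\otimes k',K\otimes k'}_{\fq\otimes k',M\otimes k'}$. If $k'$ is flat, restriction of scalars preserves K-injective complexes. Hence $\pi_{V,k'}$ is the comparison map $\bR I(V)\otimes k'\to\bR I_{k'}(V\otimes k')$ of \cite{H1}, viewed over $k$. For non-flat $k'$, the target of $\pi_{V,k'}$ is compared with $\bR I_{k'}$ in Proposition \ref{res}.

\subsection{Main Results}
\begin{note}
Put $N=\Coker(\fk\oplus\fq\to\fg)$ and $Z=\Supp N$, so that (i) means $N=0$. For a closed subset $Y\subset\Spec k$, let $k_Y$ be the localization of $k$ at the set of elements which lie in no prime of $Y$. For instance, $k_\emptyset=0$ and $k_{\Spec k}=k$.
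\end{note}
\begin{defn}
\begin{enumerate}
\item[(1)] A pair $(\fg,K)$ is \emph{smooth} if $K$ is smooth over $k$, and $\fk\to\fg$ is injective with finitely generated projective cokernel.
\item[(2)] A homomorphism $M\to K$ of smooth affine group schemes is \emph{tame} if every geometric fiber of its kernel in positive characteristic is linearly reductive.
\end{enumerate}
\end{defn}
Smooth pairs are stable under arbitrary base change. Closed immersions are tame, and so is every homomorphism over a $\bQ$-algebra.

\begin{Thm}\label{A}
Let $(\fq,M)\to(\fg,K)$ be a map of smooth pairs over any commutative ring $k$.
\begin{enumerate}
\item[(1)] The following are equivalent:
\begin{enumerate}
\item[(a)] base change along every ring homomorphism $k\to k'$ holds on the unbounded derived category $D(\fq,M)$;
\item[(b)] base change along $k\to k[t]$ holds on $D(\fq,M)$;
\item[(c)] $N=0$, and $M\to K$ is tame.
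\end{enumerate}
\item[(2)] The following are equivalent:
\begin{enumerate}
\item[(a)] base change along every $k\to k'$ of finite flat dimension holds on $D^+(\fq,M)$;
\item[(b)] base change along $k\to k[t]$ holds on $D^+(\fq,M)$;
\item[(c)] $N=0$.
\end{enumerate}
\end{enumerate}
\end{Thm}
\begin{ex}
Suppose that $M\subset K$ is a closed subgroup and that (i) holds, as for the Zuckerman functor and the Borel--Weil--Bott induction. Theorem \ref{A} and Proposition \ref{res} give
\[\bR I(V)\Lt k'\simeq\bR I_{k'}(V\otimes k')\]
for every $k\to k'$ and every complex $V$ which is K-flat over $k$.
\end{ex}
Next we fix $k'$, and we do not assume (i).
\begin{Thm}\label{B}
Let $(\fq,M)\to(\fg,K)$ be a map of smooth pairs over a Noetherian ring $k$, and let $k'$ be any $k$-algebra. If $M\to K$ is tame, the following are equivalent:
\begin{enumerate}
\item[(a)] base change along $k\to k'$ holds on $D(\fq,M)$;
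\item[(b)] base change along $k\to k'$ holds on $D^+(\fq,M)$;
\item[(c)] $k'\otimes k_Z$ is a finitely generated $k_Z$-module of finite projective dimension.
\end{enumerate}
Without tameness, (b) implies (c), and the converse holds if $k'$ has finite flat dimension over $k$.
\end{Thm}
Thus condition (i) and the finiteness of $k'$ are the extreme cases $Z=\emptyset$ and $Z=\Spec k$ of a single condition.

For flat algebras, we give a criterion without smoothness. Let $k$ be Noetherian. We call a pair of primes $\fp\subset\fp'$ of $k$ \emph{critical} if there is a finitely generated $(\fg,K)$-module $X$ such that $X$ is a torsion-free $k/\fp$-module and $X_{\fp'}$ is not finitely generated over $U(\fq)_{\fp'}$. This notion does not involve $k'$. If $\fg$ is finitely generated, it forces $\fp'\in Z$ (Lemma \ref{fil}).
\begin{Thm}\label{C}
Let $(\fq,M)\to(\fg,K)$ be any map of pairs over a Noetherian ring $k$ satisfying (ii). Let $k'$ be a flat $k$-algebra, and put $r(\fp)=\dim_{\kappa(\fp)}k'\otimes\kappa(\fp)$. The following are equivalent:
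\begin{enumerate}
\item[(a)] $I(V)\otimes k'\to I_{k'}(V\otimes k')$ is bijective for every $(\fq,M)$-module $V$;
\item[(b)] base change along $k\to k'$ holds on $D^+(\fq,M)$;
\item[(c)] $N\otimes k'$ is finitely generated over $k$, and $r(\fp)=r(\fp')$ for every critical pair $\fp\subset\fp'$.
\end{enumerate}
If $\Coker(\fk\to\fg)$ is projective, they are also equivalent to:
\begin{enumerate}
\item[(d)] $k'\otimes k_Z$ is a finitely generated $k_Z$-module.
\end{enumerate}
\end{Thm}
Theorems C and D of \cite{H1} are the case $N=0$. If $k=\bZ$ and $\Coker(\fk\to\fg)$ is free, we find that base change to $\bQ$ or to $\bC$ holds if and only if (i) holds. In general the critical pairs are not determined by the Lie algebras (Example \ref{exgroup}).

The underived functor needs neither smoothness nor a Noetherian base.
\begin{Var}\label{D}
Let $(\fq,M)\to(\fg,K)$ be any map of pairs over a commutative ring. Suppose that the modules $\fk$ and $\fq$ are finitely generated, and that $\fg$ is finitely presented. Then $I$ commutes with every flat base change if and only if $N=0$.
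\end{Var}
Condition (i) usually fails for $\theta$-stable parabolic subpairs. The formula is nevertheless true for the modules one induces in practice.
\begin{Thm}\label{E}
Let $(\fq,M)\to(\fg,K)$ be a map of smooth pairs over a commutative ring $k$. Suppose that $M\to K$ is a closed immersion and that $\fq\to\fg$ is injective with projective cokernel. Let $\mu:\bG_m\to M$ be a central cocharacter whose weights on $\fg/\fq$ are negative. Then base change along every $k\to k'$ holds at every complex whose $\mu$-weights are bounded below.
\end{Thm}
This applies to the parabolic subalgebra $\fq=\fl\oplus\mathfrak u$ defined by $\mu$ and to $V=\lambda\otimes\wedge^{\mathrm{top}}\mathfrak u$. So the complex defining $A_\fq(\lambda)$ commutes with every derived base change. The earlier result is \cite{H1} Theorem H. It does not assume smoothness, and it treats torsion-free admissible modules and the inclusion of a Noetherian subring into $\bC$.

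Section \ref{examples} shows that smoothness cannot be dropped from Theorem \ref{A}, nor the Noetherian hypothesis from Theorem \ref{B}. When $M\to K$ is not tame, we do not classify the individual algebras for which the unbounded formula holds.

Our strategy is as follows. We filter the standard resolution of $U(\fg)\otimes_{U(\fk)}Q$ as a $(\fq,M)$-module. Each finite step is governed by the induction $\Ind^K_M$ of group schemes, and the tail is supported on $Z$. The converse statements come from explicit test modules. The standard resolution and its Koszul filtration are classical (\cite{KV} Chapter II), and the role of (i) parallels that of the non-characteristic condition for $\mathcal D$-modules (\cite{HTT} 2.4). The bound on the cohomological dimension of $\Ind^K_M$ is due to Hall and Rydh (\cite{HR}). The use of sums of shifts to detect unipotent subgroups is modeled on \cite{HNR} Section 3.

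\subsection{Notations}
Pairs and their modules are as in \cite{H1} 1.1. Lie brackets are alternating, and $k$-algebras named $k'$, $R$, or $A$ are commutative. Undecorated tensor products are over $k$, a subscript $R$ denotes base change, and $\kappa(\fp)$ is the residue field at $\fp$. We write $\fg/\fk=\Coker(\fk\to\fg)$, and $U_n(\fg)$ for the standard filtration of $U(\fg)$. The functor $\ind^\fg_\fk=U(\fg)\otimes_{U(\fk)}-$ is left adjoint to the forgetful functor from $(\fg,K)$-modules to $K$-modules.

Let $Y$ be the closed set of an ideal $\fb$. Then $k_Y$ is obtained by inverting the elements which are units modulo $\fb$. Hence the maximal ideals of $k_Y$ lie in $Y$, and a $k$-module on which every element of $\fb$ is locally nilpotent is a $k_Y$-module.

\section{Projection Morphisms}
\subsection{Generalities}
The modules over a pair form a Grothendieck abelian category, whose colimits and finite limits are computed in $k$-modules (\cite{H3} 2.1). So every complex has a K-injective resolution with injective terms. We compute $V\Lt E$ by a K-flat resolution of $E$ with flat terms.

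A module over a pair is \emph{$R$-linear} if the $k$-algebra $R$ acts on it by endomorphisms. The functor $I$ preserves $R$-linear modules. If $R$ is flat or the groups are smooth, $R$-linear modules are the same as modules over the base changed pair. By naturality of the adjunction, $I$ then restricts to $I_R$.

By a \emph{functor complex} we mean a bounded complex $\Phi$ of exact $k$-linear functors, commuting with direct sums, between two such module categories. It acts on complexes by totalization, preserves quasi-isomorphisms, and commutes with $-\otimes E$. The right adjoints of its terms form a complex $\Psi$ with $\Hom^\bullet(\Phi Q,J)=\Hom^\bullet(Q,\Psi J)$. Hence $\Psi$ preserves K-injective complexes. It follows that $\Phi$ has a right adjoint on the derived categories, namely $\Phi^r(V)=\Psi(J)$ for a K-injective resolution $J$ of $V$. The counit induces
\[\pi_{V,E}:\Phi^r(V)\Lt E\to\Phi^r(V\Lt E).\]
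We say that $\Phi$ is \emph{$(V,E)$-good} if this is an isomorphism. Note that $\cF^r=\bR I$. By uniqueness of adjoints, $\pi$ is invariant under quasi-isomorphisms of functor complexes, and the morphism $\pi$ of a composite is the composite of those of its factors.

\begin{lem}\label{formal}
\begin{enumerate}
\item[(1)] For fixed $\Phi$ and $V$, the complexes $E$ for which $\Phi$ is $(V,E)$-good form a thick subcategory of $D(k)$ containing $k$.
\item[(2)] An exact sequence $0\to\Phi'\to\Phi\to\Phi''\to0$ of functor complexes gives a triangle $(\Phi'')^r(V)\to\Phi^r(V)\to(\Phi')^r(V)$ compatible with $\pi$. In particular, if two of the three are $(V,E)$-good, so is the third.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $\pi_{V,-}$ is a morphism of triangulated functors. For (2), let $J$ be injective. The sequence $0\to\Psi''J\to\Psi J\to\Psi'J\to0$ is exact, since it becomes exact under $\Hom(Q,-)$ for every $Q$. The same then holds for complexes $J$ of injectives. Now $\pi_{V,E}$ is represented by $\Psi(J)\otimes E\to\Psi(J\otimes E)\to\Psi(J')$, where $J$ and $J'$ are K-injective resolutions of $V$ and $J\otimes E$ with injective terms. We thus obtain a morphism of short exact sequences of complexes.
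\end{proof}

\begin{rem}\label{retract}
Let $G$ be an additive functor, and let $V_n$ be a direct summand of $W_n$ for $n\in\bN$. If $\oplus G(W_n)\to G(\oplus W_n)$ is an isomorphism, so is its retract $\oplus G(V_n)\to G(\oplus V_n)$. Take $W_n=\oplus_mV_m$ for all $n$. We see that if base change along $k\to k[t]$ holds at $\oplus V_n$, then $\bR I$ commutes with this direct sum. The same applies to $I$.
\end{rem}

\subsection{Induction for group schemes}
Let $M\to K$ be a homomorphism of smooth affine group schemes. The right adjoint of the restriction of representations is $\Ind^K_M(V)=(V\otimes k[K])^M$.

\begin{lem}\label{cd}
If $M\to K$ is tame, $\Ind^K_M$ has finite cohomological dimension.
\end{lem}
\begin{proof}
We have $R^i\Ind^K_M(V)=H^i(M,V\otimes k[K])$, and this is computed by the Hochschild complex (\cite{Jan} I.4.10, I.4.16). That complex is the \v{C}ech complex, for the affine covering $K\to[M\backslash K]$, of the quasi-coherent sheaf attached to $V$. So it computes the cohomology of this sheaf. The stack $[M\backslash K]$ is of finite presentation over $k$, and its stabilizers are the fibers of $\Ker(M\to K)$. We conclude by \cite{HR} Theorems 1.2 and 2.1: a quasi-compact and quasi-separated algebraic stack with affine stabilizers and finitely presented inertia has finite quasi-coherent cohomological dimension if its stabilizers in positive characteristic are linearly reductive.
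\end{proof}

\begin{cond}\label{range}
Either $M\to K$ is tame, or $V$ is bounded below and $E$ is quasi-isomorphic to a bounded complex of flat modules.
\end{cond}

\begin{lem}\label{group}
If $V\in D(M)$ and $E\in D(k)$ satisfy Condition \ref{range}, the restriction from $K$ to $M$ is $(V,E)$-good.
\end{lem}
\begin{proof}
The functor $W\mapsto W\otimes k[M]$ from $k$-modules to $M$-modules is exact and preserves injectives. Its composite with $\Ind^K_M$ is the exact functor $W\mapsto W\otimes k[K]$. Hence the direct summands of modules $W\otimes k[M]$ are $\Ind^K_M$-acyclic. This class contains the injectives, and it is stable under direct sums and under tensor products with $k$-modules.

Let $J$ be a K-injective resolution of $V$ with injective terms, and let $E$ be K-flat with flat terms. Then $\Ind^K_M(J)\otimes E=\Ind^K_M(J\otimes E)$, and $J\otimes E$ has acyclic terms. A complex with acyclic terms computes the derived functor if it is bounded below, or if the functor has finite cohomological dimension (\cite{St} Tag 07K7). By Condition \ref{range} and Lemma \ref{cd}, we can arrange one of these.
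\end{proof}

\subsection{Smooth pairs}
Let $(\fg,K)$ be a smooth pair. By the PBW theorem, applied locally on $\Spec k$, the right $U(\fk)$-modules $U_n(\fg)U(\fk)$ have the projective graded pieces $S^n(\fg/\fk)\otimes U(\fk)$. Therefore $\ind^\fg_\fk Q$ has a natural exhaustive filtration by $K$-submodules $\ind_nQ$ with
\begin{equation}\label{pbw}
\ind_nQ/\ind_{n-1}Q\cong S^n(\fg/\fk)\otimes Q,\qquad\ind_nQ=0\quad(n<0).
\end{equation}
Moreover, $\ind^\fg_\fk Q\cong S(\fg/\fk)\otimes Q$ as $k$-modules, naturally in $Q$.

Let $\Co_\fg$ be the right adjoint of the forgetful functor from $(\fg,K)$-modules to $k$-modules.
\begin{lem}\label{co}
The functor $\Co_\fg$ is exact. For a map of smooth pairs and any $k$-algebra $R$, injective $(\fq_R,M_R)$-modules are $I$-acyclic as $(\fq,M)$-modules.
\end{lem}
\begin{proof}
We have $\Hom_K(Q,\Co_\fg W)=\Hom_k(S(\fg/\fk)\otimes Q,W)$. Thus
\[\Co_\fg W\cong\Hom_k(S(\fg/\fk),W)\otimes k[K]\]
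as $K$-modules, and this is exact in $W$. The functor $\Co_\fq$ is exact and preserves injectives, and $I\circ\Co_\fq=\Co_\fg$. Hence every module $\Co_\fq W$ is $I$-acyclic. An injective $(\fq_R,M_R)$-module $J$ is a direct summand of $\Co_\fq J$, since the unit $J\to\Co_\fq J$ is injective and $R$-linear.
\end{proof}

\section{Test Modules}
In this section, $(\fq,M)\to(\fg,K)$ is any map of pairs with $\fg$ finitely generated over $k$.
\subsection{The transversal filtration}
Let $X$ be a $(\fg,K)$-module generated by a $K$-submodule $Q$ which is finitely generated over $k$. If $k$ is Noetherian, every finitely generated $(\fg,K)$-module is of this form (\cite{H1} Corollary 2.1.12). Put
\[X_n=U(\fq)U_n(\fg)Q\qquad(n\geq0).\]
These are finitely generated $(\fq,M)$-submodules with union $X$. Let $Y(X)$ be the set of primes $\fp$ such that $X_\fp$ is not finitely generated over $U(\fq)_\fp$.

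\begin{lem}\label{fil}
The sets $\Supp(X/X_n)$ are closed subsets of $Z$ with intersection $Y(X)$. If $k$ is Noetherian, they equal $Y(X)$ for large $n$.
\end{lem}
\begin{proof}
Since $\fg U(\fq)=U(\fq)\fg$ in $U(\fg)$, we have $X_{n+1}=X_n+\fg X_n$. So $X/X_n$ and $X_{n+1}/X_n$ have the same support. It is closed because $X_{n+1}/X_n$ is finitely generated over the $k$-algebra $U(\fq)$. It lies in $Z$ because $\Ann N$ kills $X_1/X_0$. Finally, $X_\fp$ is finitely generated if and only if it equals some $(X_n)_\fp$.
\end{proof}

Let $\fl$ be a Lie algebra over a ring $R\neq0$, with subalgebras $\fr$ and $\fh$. We call $(\fl,\fr,\fh)$ \emph{adapted} if $\fl$ has a finite basis $\{x_i\}\sqcup\{y_j\}\sqcup\{z_l\}$ with the following properties: the $z_l$ span $\fh$; the $x_i$ lie in $\fr$; $\fr$ lies in the span of the $x_i$ and $z_l$; and there is at least one $y_j$. For finite dimensional $\fl$ over a field, this just means $\fr+\fh\neq\fl$.

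\begin{lem}\label{adapted}
Let $(\fl,\fr,\fh)$ be adapted. Put $B=U(\fl)/U(\fl)\fh$ and $B_n=U(\fr)U_n(\fl)\cdot1$. Then each $B/B_n$ is a nonzero free $R$-module. In particular, $B$ is not finitely generated over $U(\fr)$.
\end{lem}
\begin{proof}
The ordered monomials $x^\alpha y^\beta$ form a basis of $B$, and those with $|\alpha|+|\beta|\leq n$ span $U_n(\fl)\cdot1$. We show by induction that $B_n$ is spanned by those with $|\beta|\leq n$. These clearly lie in $B_n$. We have $U(\fr)=\sum_\gamma x^\gamma U(\fr\cap\fh)$ in $U(\fl)$, and $\fh$ preserves $U_n(\fl)\cdot1$. So $B_n$ is spanned by the elements $x^\gamma x^\alpha y^\beta$ with $|\alpha|+|\beta|\leq n$. If $|\beta|<n$, such an element lies in $B_{n-1}$. If $|\beta|=n$, then $\alpha=0$.
\end{proof}

\subsection{Two obstructions}
Put $P=\ind^\fg_\fk k=U(\fg)/U(\fg)\fk$, with the filtration $P_n$ given by $Q=k$. We say that a $k$-algebra $R$ is \emph{adapted} if $\fg_R$ and the images of $\fq_R$ and $\fk_R$ form an adapted triple. For example, every extension field of $\kappa(\fp)$ is adapted if $\fp\in Z$.

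\begin{lem}\label{sum}
Let $R$ be adapted. Put $T_n=(P/P_n)\otimes R$ and $T=\oplus_{n\geq0}T_n$.
\begin{enumerate}
\item[(1)] The map $\oplus I(T_n)\to I(T)$ is not surjective.
\item[(2)] Suppose that $R$ is Noetherian. If $E$ is a $k$-module and $\pi_{T,E}$ is an isomorphism, then $E\otimes R$ is finitely generated over $R$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{adapted}, $T_n$ is nonzero and free over $R$. It is spanned by the image of the natural map $\delta_n:P\to T_n$. Each element of $P$ is killed by almost all $\delta_n$, so the $\delta_n$ define a $(\fq,M)$-homomorphism $P\to T$. Its adjoint sends $1$ to an element of $I(T)$. The image of this element in $I(T_n)$ is nonzero for every $n$, since $1$ generates $P$ and $\delta_n\neq0$. This proves (1).

For (2), let $e_0,e_1,\ldots$ be any sequence in $E$. Choose a free resolution $F\to E$ and lifts $f_n\in F^0$ of $e_n$. Define a chain map
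\[\phi:P\to T\otimes F,\qquad\phi(v)=\sum_n\delta_n(v)\otimes f_n.\]
Its adjoint sends $1$ to a class $c\in H^0\bR I(T\otimes F)$. The counit gives a map $\epsilon:H^0\bR I(T\otimes F)\to T\otimes E$, and
\[\epsilon(uc)=\sum_n\delta_n(u\cdot1)\otimes e_n\qquad(u\in U(\fg)).\]
By hypothesis, $c$ comes from $H^0(\bR I(T)\otimes F)$. So it comes from $H^0(\bR I(T)\otimes F')$ for a subcomplex $F'\subset F$ spanned by finitely many basis elements. By $\fg$-linearity, every $uc$ comes from the same module. Let $E'\subset E$ be the image of $(F')^0$. Then every $\epsilon(uc)$ lies in the image of $T\otimes E'$. Hence $t\otimes e_n=0$ in $T_n\otimes E/E'$ for all $t\in T_n$. Since $T_n$ is nonzero and free, $e_n$ vanishes in $R\otimes E/E'$.

Thus every countable subset of $E\otimes R$ lies in a finitely generated submodule. Since $R$ is Noetherian, $E\otimes R$ has no strictly increasing sequence of finitely generated submodules. It is therefore finitely generated.
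\end{proof}

\begin{cor}\label{span}
Suppose that $k$ is Noetherian and that base change along $k\to k'$ holds on $D^+(\fq,M)$. Then there is a finitely generated $k$-submodule of $k'$ which spans $k'\otimes\kappa(\fp)$ for every $\fp\in Z$.
\end{cor}
\begin{proof}
Let $\fp\in Z$. An adapted basis over $\kappa(\fp)$ spreads out, so that $R=(k/\fp)[1/f]$ is adapted for some $f\notin\fp$. By Lemma \ref{sum} (2), $k'\otimes R$ is finitely generated over $R$. By Noetherian induction, finitely many of the sets $\Spec R$ cover $Z$.
\end{proof}

\begin{lem}\label{dvr}
Suppose that $\fq$ is finitely generated. Let $R$ be a discrete valuation ring over $k$ such that $\fq_R\to(\fg/\fk)_R/\mathrm{torsion}$ is not surjective. Then there is an $R$-linear $(\fq,M)$-module $V$ such that $V$ is a torsion $R$-module and $I(V)$ is not.
\end{lem}
\begin{proof}
Let $\varpi$ be a uniformizer. Let $\bar P$ be $P\otimes R$ modulo torsion, and $\bar P_n$ be the image of $P_n\otimes R$.

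We first show that $\bar P/\varpi\bar P$ is not finitely generated over $U(\fq_R)$. Put $\fl=\fg_R/\mathrm{torsion}$, and let $\fh$ be the saturation of the image of $\fk_R$ in $\fl$. Then $\fh$ is a subalgebra, and $\fl/\fh=(\fg/\fk)_R/\mathrm{torsion}$. The module $U(\fl)/U(\fl)\fh$ is free over $R$, so it is a quotient of $\bar P$. By Nakayama's lemma, $\fq_R$ and $\fh$ do not span $\fl/\varpi\fl$. Lemma \ref{adapted} over $R/\varpi$ now gives the claim.

Put $V=\bar P/\sum_{n\geq0}\varpi^n\bar P_n$. This is a torsion module. Suppose that $I(V)$ is torsion too. Since $P$ is generated by $1$, the map $P\to I(V)$ adjoint to $P\to V$ is killed by some $\varpi^a$. Then $\varpi^aV=0$, so that
\[\varpi^a\bar P\subset\bar P_a+\varpi^{a+1}\bar P.\]
Put $B=\{v\in\bar P:\varpi^av\in\bar P_a\}$. The inclusion gives $\bar P=B+\varpi\bar P$. Multiplication by $\varpi^a$ embeds $B$ in $\bar P_a$, and $U(\fq_R)$ is Noetherian (\cite{H1} Lemma 3.2.3). So $B$ is finitely generated, contrary to the claim.
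\end{proof}

We will use the following fact to find $R$. A Noetherian local domain which is not a field is dominated by a discrete valuation ring with the same field of fractions (\cite{St} Tag 00PH).

\section{The Base Change Theorems for Smooth Pairs}
In this section, $(\fq,M)\to(\fg,K)$ is a map of smooth pairs over a commutative ring $k$.
\subsection{The projection formula}
\begin{thm}\label{proj}
Let $V\in D(\fq,M)$ and $E\in D(k)$ satisfy Condition \ref{range}. If $E\otimes k_Z$ is a perfect complex over $k_Z$, then $\pi_{V,E}:\bR I(V)\Lt E\to\bR I(V\Lt E)$ is an isomorphism.
\end{thm}

For a $(\fq,M)$-module $X$, put $C_i(X)=\ind^\fq_\fm(\wedge^i(\fq/\fm)\otimes X)$, with the differential
\begin{align*}
\partial(u\otimes y\otimes x)={}&\sum_a(-1)^{a+1}\bigl(uy_a\otimes y^{(a)}\otimes x-u\otimes y^{(a)}\otimes y_ax\bigr)\\
&+\sum_{a<b}(-1)^{a+b}u\otimes[y_a,y_b]\wedge y^{(a,b)}\otimes x.
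\end{align*}
Here $y=y_1\wedge\cdots\wedge y_i$ with $y_a\in\fq$, and the superscripts indicate omitted factors. This is well defined over any ring. Indeed, on the Chevalley--Eilenberg complex $U(\fq)\otimes\wedge^\bullet\fq\otimes X$, the anticommutator of $\partial$ with $\xi\wedge-$ is the operator $u\otimes w\mapsto u\xi\otimes w-u\otimes\xi w$. The module $C_\bullet(X)$ is the quotient by the images of these two operators for all $\xi\in\fm$.

The augmentation $C_\bullet(X)\to X$ is a quasi-isomorphism. To see this, filter $C_i(X)$ by the filtration \eqref{pbw} for $(\fq,M)$, shifted by $i$. The associated graded complex is the Koszul complex $S(\fq/\fm)\otimes\wedge^\bullet(\fq/\fm)$ tensored with $X$, and this Koszul complex is homotopy equivalent to $k$.

\begin{cons}
For a $K$-module $Q$, put $\Phi_\infty(Q)=C_\bullet(\ind^\fg_\fk Q)$. Define subcomplexes $\Phi_n(Q)$ by
\[\Phi_n(Q)_i=\ind^\fq_\fm\bigl(\wedge^i(\fq/\fm)\otimes\ind_{n-i}Q\bigr).\]
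By \eqref{pbw}, the $\Phi_n$, their union $\Phi_\infty$, and their quotients are functor complexes. Only the terms of $\partial$ containing $y_ax$ survive in $\Phi_n/\Phi_{n-1}$. Hence
\begin{equation}\label{gr}
(\Phi_n/\Phi_{n-1})(Q)=\ind^\fq_\fm(L_n\otimes Q),\qquad(L_n)_i=\wedge^i(\fq/\fm)\otimes S^{n-i}(\fg/\fk),
\end{equation}
where $L_n$ is, up to sign, the Koszul complex in degree $n$ of the map
\[\sigma:\fq/\fm\to\fg/\fk.\]
Note that $\Coker\sigma=N$. Let $d$ be an upper bound for the rank of $\fq/\fm$, and put $\Theta=\Phi_\infty/\Phi_d$.
\end{cons}

\begin{lem}\label{finite}
Under Condition \ref{range}, $\Phi_n$ is $(V,E)$-good for every $n<\infty$.
\end{lem}
\begin{proof}
By \eqref{gr}, $\Phi_n$ is a finite iterated extension of shifts of functors $Q\mapsto\ind^\fq_\fm(B\otimes Q)$, where $B$ is an $M$-module which is finitely generated and projective over $k$. The derived right adjoint of such a functor is $V\mapsto\bR\Ind^K_M(B^*\otimes V)$. The forgetful functor to $M$-modules and $B^*\otimes-$ are exact and commute with $-\otimes E$. Now apply Lemma \ref{group} and Lemma \ref{formal} (2).
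\end{proof}

\begin{lem}\label{tail}
If $E\otimes k_Z$ is perfect over $k_Z$, then $\Theta$ is $(V,E)$-good for every $V$. If $N=0$, then $\Theta^r=0$.
\end{lem}
\begin{proof}
Suppose first that $\sigma$ is surjective. Then it splits over $k$, and $\oplus_nL_n$ is the tensor product of $\wedge^\bullet\Ker\sigma$ with the Koszul complex of the identity of $\fg/\fk$. So $L_n$ is homotopy equivalent over $k$ to $(\wedge^n\Ker\sigma)[n]$, which vanishes for $n>d$. By \eqref{gr}, $\Theta(Q)$ is acyclic for every complex $Q$. Hence $\Theta^r=0$.

In general, let $\fa=(a_1,\ldots,a_m)$ be the zeroth Fitting ideal of $N$. Its closed set is $Z$. By the first case, $\Theta(Q)[1/a]$ is acyclic for all $a\in\fa$. We draw two consequences.

First, an element which is a unit modulo $\fa$ acts invertibly on every $\Theta(Q)$ in the derived category. By adjunction it acts invertibly on $\Theta^r(V)$. Thus $\Theta^r(V)\simeq\Theta^r(V)\otimes k_Z$.

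Second, $\Theta^r(W)=0$ whenever $W\otimes k_Z=0$. To see this, let $\Kos_n$ be the Koszul complex on $a_1^n,\ldots,a_m^n$. Then $\Kos_n\simeq\Kos_n\otimes k_Z$, so $W\otimes\Kos_n=0$. Hence there are no nonzero morphisms from $\Theta(Q)\otimes\Kos_n^*$ to shifts of $W$. The colimit of the $\Kos_n^*$ is $\bigotimes_j(k\to k[1/a_j])$, and each $\Theta(Q)[1/a_j]$ is acyclic. So $\Theta(Q)$ is the homotopy colimit of the complexes $\Theta(Q)\otimes\Kos_n^*$. Therefore $\Hom(\Theta(Q),W)=0$ for all $Q$.

If $E'\otimes k_Z=0$, these two facts show that the source and the target of $\pi_{V,E'}$ both vanish. So the thick subcategory of Lemma \ref{formal} (1) contains the cones of $k\to k_Z$ and of $E\to E\otimes k_Z$. It then contains $k_Z$, hence every perfect complex over $k_Z$, and hence $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
By Lemmas \ref{finite} and \ref{tail}, $\Phi_\infty$ is $(V,E)$-good. It is quasi-isomorphic to $\cF\circ\ind^\fg_\fk$. So $\Phi_\infty^r$ is the composite of $\bR I$ with the forgetful functor $D(\fg,K)\to D(K)$. The forgetful functor is conservative and commutes with $-\Lt E$, and the assertion follows.
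\end{proof}

\begin{prop}\label{res}
Let $R$ be a $k$-algebra and $V\in D(\fq_R,M_R)$. The canonical morphism $\bR I_R(V)\to\bR I(V)$ in $D(\fg,K)$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item[(1)] $V$ is bounded below.
\item[(2)] $N=0$, and $M\to K$ is tame.
\item[(3)] Every representation of $M$ or $K$ is a quotient of one which is flat over $k$. This holds if these groups come by base change from Dedekind domains.
\end{enumerate}
\end{prop}
\begin{proof}
Let $J$ be a K-injective resolution of $V$ over $R$ with injective terms. The morphism is $I(J)\to\bR I(J)$, and the terms of $J$ are $I$-acyclic by Lemma \ref{co}. This proves (1). In case (2) we have $\bR I=\Phi_d^r$ in $D(K)$. By Lemma \ref{cd} and the proof of Lemma \ref{finite}, $I$ has finite cohomological dimension. So $J$ again computes $\bR I$.

In case (3), we apply $\ind$ to see that every module over either pair is a quotient of a $k$-flat one. So every complex has a resolution which is K-flat over $k$. Then $-\Lt R$ is left adjoint to restriction of scalars on the derived categories, and it commutes with $\cF$. Now take right adjoints. For the last sentence, a comodule over a flat coalgebra over a Dedekind domain $k_0$ is a quotient of a flat comodule $Q_0$ (\cite{Se} Propositions 2 and 3). If it is $k$-linear, it is also a quotient of $Q_0\otimes_{k_0}k$.
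\end{proof}

\subsection{Proof of Theorem \ref{B}}
Theorem \ref{proj} gives the implications starting from (c). It remains to prove that (b) implies (c), without tameness. So let $k$ be Noetherian, and assume (b).

For a $k$-algebra $R$, let $\cE_R\subset D(R)$ consist of the complexes $E$, taken K-flat, such that
\[I(J)\otimes_RE\to\bR I(J\otimes_RE)\]
is an isomorphism for every bounded below complex $J$ of $R$-linear $I$-acyclic modules. This is a thick subcategory containing $R$. By its definition, $-\Lt_RR'$ sends $\cE_R$ into $\cE_{R'}$ for any $R\to R'$. By Lemma \ref{co}, every bounded below complex of $R$-linear modules has a resolution $J$ of this kind. Hypothesis (b) says that $k'\in\cE_k$.

Fix $\fp\in Z$. Let $A$ be the completion of $k_\fp$, with maximal ideal $\fn$ and residue field $\kappa$. Put $E=k'\otimes A\in\cE_A$.

\emph{Step 1: $E\Lt_A\kappa$ is perfect over $\kappa$.} Otherwise it has a direct summand $\oplus_{n\in\bN}\kappa[a_n]$ with $a_n\geq0$, and this summand belongs to $\cE_\kappa$. Let $T_n$ be the modules of Lemma \ref{sum} for $R=\kappa$. The complex $V=\oplus_mT_m[-a_m]$ is bounded below. Hence $\bR I$ commutes with the direct sum $\oplus_nV[a_n]$. Since $T_n$ is a summand of $V[a_n]$, it also commutes with $\oplus T_n$ (Remark \ref{retract}). This contradicts Lemma \ref{sum} (1).

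\emph{Step 2: $E$ is perfect over $A$.} Put $\hat E=\bR\varprojlim E\Lt_AA/\fn^n$. Since $A$ is complete and $E\Lt_A\kappa$ is perfect, $\hat E$ is perfect and $E\Lt_A\kappa\simeq\hat E\Lt_A\kappa$ (\cite{St} Tags 07LU and 09AW). So the cone $C$ of $E\to\hat E$ lies in $\cE_A$, and $C\Lt_A\kappa=0$.

Suppose $C\neq0$. A nonzero complex over a Noetherian ring has a nonzero derived fiber (\cite{Ne} Lemma 2.12). Choose a prime $\fp_1\neq\fn$ of $A$ with $C\Lt_A\kappa(\fp_1)\neq0$. Let $R$ be a discrete valuation ring dominating $A/\fp_1$ with $\Frac R=\kappa(\fp_1)$. Then $C\Lt_AR$ is nonzero, and a uniformizer acts invertibly on it. So it is a nonzero complex of vector spaces over $\Frac R$. Passing to a summand, we obtain $\Frac R\in\cE_R$.

It follows that $I(V)\otimes_R\Frac R=0$ for every torsion $R$-linear module $V$. On the other hand, $(\fg/\fk)_R$ is free and $N\otimes R\neq0$. This contradicts Lemma \ref{dvr}. Hence $C=0$.

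\emph{Step 3.} By Step 2 and faithfully flat descent, $k'\otimes k_\fp$ is finitely generated and of finite projective dimension over $k_\fp$ for every $\fp\in Z$. Let $F_0\subset k'$ be the submodule of Corollary \ref{span}. By Nakayama's lemma, $F_0$ generates $k'\otimes k_\fp$ for all $\fp\in Z$. So it generates $k'\otimes k_Z$. The free loci of the successive syzygies of $k'\otimes k_Z$ form an increasing open covering of $\Spec k_Z$. By quasi-compactness, one of these syzygies is projective. This proves (c).\qed

\subsection{The unbounded case and the proof of Theorem \ref{A}}
\begin{prop}\label{wild}
If $M\to K$ is not tame, there is a $(\fq,M)$-module $V$ such that $\bR I$ does not commute with the direct sum $\oplus_{n\geq0}V[n]$.
\end{prop}
\begin{proof}
Choose an algebraically closed field $\kappa$ over $k$, of characteristic $p>0$, such that $H=\Ker(M_\kappa\to K_\kappa)$ is not linearly reductive. Then $H$ has a subgroup $\Gamma$ isomorphic to $\alpha_p$ or $\bZ/p$. Indeed, if $H$ contains no $\alpha_p$, then $H^0$ is of multiplicative type (\cite{DG} IV, \S3, 3.7). In that case $H/H^0$ has an element of order $p$, with a lift $h\in H(\kappa)$. The abelian group $H^0(\kappa)$ is uniquely $p$-divisible. So $h^p=s^p$ for a unique $s\in H^0(\kappa)$, which commutes with $h$. Then $hs^{-1}$ has order $p$.

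Let $G$ be the right adjoint of the restriction from $(\fq_\kappa,M_\kappa)$-modules to $\Gamma$-modules. We claim that $G$ is exact. Embed $M_\kappa$ in some $\SL_m$. If $\Gamma=\alpha_p$, it lies in the first Frobenius kernel of $\SL_m$. If $\Gamma=\bZ/p$, the Jordan normal form conjugates it into $\SL_m(\bF_p)$. The first Steinberg module $\St$ of $\SL_m$ is projective over both of these subgroups (\cite{Jan} II.10.2, \cite{Hu} Chapter 9). So it is projective over $\Gamma$, and so is its tensor product with any $\Gamma$-module. Every $(\fq_\kappa,M_\kappa)$-module $X$ is a quotient of
\[\tilde X=\ind^{\fq_\kappa}_{\fm_\kappa}(X\otimes_\kappa\St\otimes_\kappa\St^*),\]
and $\tilde X$ is projective over $\Gamma$ by \eqref{pbw}. Given a surjection $W\to W'$ of $\Gamma$-modules, take $X=G(W')$. By adjunction, the surjection $\tilde X\to G(W')$ lifts to $G(W)$. This proves the claim.

Thus $G$, applied termwise, is right adjoint to restriction on the derived categories. The group $\Gamma$ acts trivially on every $(\fg_\kappa,K_\kappa)$-module. Hence the restriction $D(\fg_\kappa,K_\kappa)\to D(\Gamma)$ factors through $D(\kappa)$. Taking right adjoints and using Lemma \ref{co}, we obtain
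\begin{equation}\label{adj}
\bR I_\kappa\circ G\simeq\Co_{\fg_\kappa}\circ\,\bR\Hom_\Gamma(\kappa,-).
\end{equation}

Put $W=\oplus_{n\geq0}\kappa[n]$ and $V=G(\kappa)$. Then $G(W)=\oplus V[n]$. Representations of $\Gamma$ are modules over $\kappa[x]/(x^p)$. The periodic free resolution of $\kappa$ gives
\[H^0\bR\Hom_\Gamma(\kappa,W)=\prod_{n\geq0}H^n(\Gamma,\kappa)=\prod_{n\geq0}\kappa.\]
Apply $\Co_{\fg_\kappa}$ to the diagonal $\kappa\to\prod\kappa$, and evaluate at a nonzero element of $\Co_{\fg_\kappa}(\kappa)$. By \eqref{adj}, we get a class in $H^0\bR I_\kappa(\oplus V[n])$ with nonzero image in $R^nI_\kappa(V)$ for every $n$. By Proposition \ref{res} (1), $R^nI_\kappa(V)=R^nI(V)$. So the image of this class in $H^0\bR I(\oplus V[n])$ has infinitely many nonzero projections. It cannot come from $\oplus R^nI(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In both parts, (c) implies (a) by Theorem \ref{proj}, since $k_Z=0$. Clearly (a) implies (b). If $N\neq0$, some residue field of $k$ is adapted. Then (b) fails in both parts, by Lemma \ref{sum} (1) and Remark \ref{retract}. If $M\to K$ is not tame, (1)(b) fails by Proposition \ref{wild} and Remark \ref{retract}.
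\end{proof}

\section{Flat Base Change for General Pairs}
\subsection{Proof of Theorem \ref{C}}
We keep the hypotheses of Theorem \ref{C}. We use three results of \cite{H1}, which apply to both pairs.
\begin{enumerate}
\item[(H1)] The module category is locally Noetherian, and its Noetherian objects are the modules finitely generated over the enveloping algebra (Proposition 3.2.4).
\item[(H2)] The map $\Hom(X,V)\otimes k'\to\Hom(X,V\otimes k')$ is bijective if $X$ is finitely generated (Theorem 3.1.6).
\item[(H3)] If $J$ is injective, so is $J\otimes k'$, viewed over $k$ (Lemma 3.2.14).
\end{enumerate}
By (H3), applied to an injective resolution, (a) implies (b). Taking $H^0$ gives the converse.

\begin{lem}\label{flat}
Let $F$ be a flat module over a Noetherian ring $A$.
\begin{enumerate}
\item[(1)] Suppose that $(A,\fn)$ is local and that a map $A^m\to F$ is bijective modulo $\fn$. Then it is injective, and its cokernel $C$ is flat with $C=\fn C$.
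\item[(2)] Suppose that a finitely generated submodule $F_0$ spans the fiber of $F$ at every maximal ideal $\fn$. Suppose also that the fibers at $\fp$ and $\fn$ have equal dimension for every minimal prime $\fp\subset\fn$. Then $F=F_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Elements of a flat module over a local ring are linearly independent if they are so modulo $\fn$ (\cite{Ma} Theorem 7.10). Apply this over $A/\fb$ for each proper ideal $\fb$. We obtain the injectivity and $\Tor_1^A(A/\fb,C)=0$, which proves (1). For (2), we may assume that $A$ is local, and choose $A^m\to F$ as in (1) with image in $F_0$. For a minimal prime $\fp$, the module $C/\fp C$ is torsion-free of rank zero over $A/\fp$. So $C=\fp C$. Some product of minimal primes is zero, and hence $C=0$.
\end{proof}

\begin{lem}\label{local}
Assume (a). Let $(A,\fn)$ be a Noetherian local domain over $k$ such that $k'\otimes A/\fn$ is finite dimensional over $A/\fn$. Suppose that there is an $A$-linear $(\fq,M)$-module $V$ such that $V$ is $\fn$-power torsion and $I(V)$ is not a torsion $A$-module. Then $k'\otimes A$ is free of finite rank over $A$.
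\end{lem}
\begin{proof}
Take $0\to A^m\to k'\otimes A\to C\to0$ as in Lemma \ref{flat} (1). Since $C$ is flat and $V\otimes_AC=0$, we have $V^m\cong V\otimes k'$. So the composite
\[I(V)^m\to I(V)\otimes k'\to I(V\otimes k')\]
is bijective. By (a), the first map is bijective, and thus $I(V)\otimes_AC=0$. But $I(V)$ contains a copy of $A$, and $C$ is flat. Hence $C=0$.
\end{proof}

\begin{proof}[Proof that (a) implies (c), and (d) if $\fg/\fk$ is projective]
By Corollary \ref{span}, a finitely generated submodule of $k'$ spans all fibers over $Z$. In particular, $r$ is finite on $Z$.

Let $\fp\subsetneq\fp'$ with $\fp'\in Z$. We claim that
\begin{equation}\label{rank}
r(\fp)=r(\fp')\quad\text{if $\fp\in Z$, or if $\fg/\fk$ is projective.}
\end{equation}
Choose a discrete valuation ring $R$ dominating $(k/\fp)_{\fp'}$ with $\Frac R=\kappa(\fp)$. In the first case $N\otimes\Frac R\neq0$. In the second case $(\fg/\fk)_R$ is free and $N\otimes R\neq0$. So Lemma \ref{dvr} applies in both cases. By Lemma \ref{local}, $k'\otimes R$ is free, and \eqref{rank} follows.

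Now apply Lemma \ref{flat} (2) with $A=k/\Ann N$ and $F=k'\otimes A$. It shows that $N\otimes k'$ is finitely generated. If $\fg/\fk$ is projective, the same lemma with $A=k_Z$ gives (d).

Finally, let $\fp\subset\fp'$ be critical, and let $X$ be as in the definition. Then $\fp'$ lies in the closed set $Y(X)\subset Z$, all of whose primes contain $\fp$. By \eqref{rank}, we may assume that $\fp'$ is minimal in $Y(X)$. Put $A=(k/\fp)_{\fp'}$ and $V=(X/X_n)_{\fp'}$ with $n$ large. By Lemma \ref{fil}, $V$ is $\fp'$-power torsion.

Suppose that $I(V)$ is a torsion $A$-module. Since $X$ is finitely generated, a nonzero $a\in A$ kills the map $X\to I(V)$ adjoint to $X\to V$. Then $aV=0$. So $X_{\fp'}\cong aX_{\fp'}\subset(X_n)_{\fp'}$ is finitely generated over the Noetherian ring $U(\fq)_{\fp'}$, a contradiction. Thus Lemma \ref{local} applies, and $r(\fp)=r(\fp')$.
\end{proof}

\begin{proof}[Proof that (d) implies (c), and that (c) implies (a)]
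Under (d), $k'\otimes k/\Ann N$ is finitely generated, and $k'\otimes k_{\fp'}$ is free for every $\fp'\in Z$. This gives (c).

Assume (c). Let $\mathcal S$ be the class of $(\fq,M)$-modules $X$ such that
\begin{equation}\label{hom}
\Hom_{\fq,M}(X,V)\otimes k'\to\Hom_{\fq,M}(X,V\otimes k')
\end{equation}
is bijective for all $V$. By left exactness it suffices to test injective $V$. For such $V$, both sides are exact in $X$ by (H3). So $\mathcal S$ is closed under extensions. It contains the finitely generated $(\fq,M)$-modules by (H2).

Let $X$ be a finitely generated $(\fg,K)$-module. By (H2) and adjunction, $\Hom_{\fg,K}(X,-)$ turns $I(V)\otimes k'\to I(V\otimes k')$ into \eqref{hom}. Such $X$ generate the category, so it suffices to prove $X\in\mathcal S$.

If $X\neq0$, choose a maximal associated prime $\fp$ of the $k$-module $X$. The elements killed by $\fp$ form a nonzero $(\fg,K)$-submodule which is torsion-free over $k/\fp$. By (H1), $X$ has a finite filtration with quotients of this kind. So we may assume that $X$ is torsion-free over $k/\fp$.

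Put $Y=Y(X)$, and let $\fb$ be its ideal. Choose $n$ such that $T=X/X_n$ has support $Y$. It is enough to show $T\in\mathcal S$. Put $A=k_Y/\fp k_Y$ and $F=k'\otimes A$. Since $N\otimes k'$ is finitely generated, we have $N\otimes(k'/F_0)=0$ for a finitely generated submodule $F_0\subset k'$. Then $F_0$ spans all fibers over $Z$, and $Y\subset Z$. For each $\fp'\in Y$, the pair $\fp\subset\fp'$ is critical. By Lemma \ref{flat} (2), $F$ is finitely generated over $A$, and hence projective.

Let $V^\circ\subset V$ be the submodule of elements killed by $\fp$ and by a power of $\fb$. It is an $A$-linear $(\fq,M)$-module, and every homomorphism $T\to V$ lands in it. By flatness, $(V\otimes k')^\circ=V^\circ\otimes k'$. So the map \eqref{hom} for $T$ is
\[\Hom_{\fq,M}(T,V^\circ)\otimes_AF\to\Hom_{\fq,M}(T,V^\circ\otimes_AF).\]
This is bijective because $F$ is finitely generated and projective.
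\end{proof}

\subsection{Proof of Variant \ref{D}}
If $N\neq0$, then $I$ does not commute with base change to $k[t]$, by Lemma \ref{sum} (1) and Remark \ref{retract}.

Suppose $N=0$. The Lie algebra $\fs=\fq\times_\fg\fk$ is isomorphic as a $k$-module to the kernel of the surjection $\fq\oplus\fk\to\fg$. So it is finitely generated. For a $K$-module $Q$, put $W=U(\fq)\otimes_{U(\fs)}Q$. We claim that the natural map $\beta:W\to\ind^\fg_\fk Q$ is bijective. It is surjective because $U(\fg)=U(\fq)U(\fk)$.

For injectivity we make $W$ a $\fg$-module. For every $\fq$-module $B$, the tensor identity gives
\[B\otimes W\cong U(\fq)\otimes_{U(\fs)}(B\otimes Q)\]
(\cite{H1} Corollary 2.2.6, with trivial groups). The formula
\[(y+\xi)\otimes v\mapsto y\otimes v+1\otimes\xi v\qquad(y\in\fq,\ \xi\in\fk,\ v\in Q)\]
defines an $\fs$-homomorphism $\fg\otimes Q\to W$. It extends to a $\fq$-homomorphism $\alpha:\fg\otimes W\to W$. On $\fq\otimes W$, the map $\alpha$ is the given action, since the two agree on $\fq\otimes Q$. Consider the $\fq$-homomorphism
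\[x\otimes x'\otimes w\mapsto\alpha(x,\alpha(x',w))-\alpha(x',\alpha(x,w))-\alpha([x,x'],w).\]
It vanishes if $x$ or $x'$ comes from $\fq$, by the equivariance of $\alpha$. It also vanishes if $x$ and $x'$ come from $\fk$ and $w$ comes from $Q$. So it vanishes on $\fg\otimes\fg\otimes Q$, and hence everywhere. Thus $W$ is a $\fg$-module, and $Q\to W$ is $\fk$-linear. The induced map $\ind^\fg_\fk Q\to W$ is a left inverse of $\beta$. This proves the claim.

By the claim, $\Hom_K(Q,I(V))$ is the module of maps $Q\to V$ which are equivariant for $\fs$ and $M$. Therefore
\[I(V)\cong(V\otimes k[K])^{\fs,M}\]
as $K$-modules, naturally in $V$. Here $\fs$ and $M$ act on $k[K]$ by left translation. The right hand side is the intersection of the kernels of finitely many $k$-linear maps: one for the coaction of $M$, and one for each generator of $\fs$. These maps commute with $-\otimes k'$, and so do their kernels if $k'$ is flat.\qed

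\section{Cohomological Induction and Examples}
\subsection{Proof of Theorem \ref{E}}
The pair $(\fg,M)$ is smooth, and $\bR I=\bR I^{\fg,K}_{\fg,M}\circ\bR I^{\fg,M}_{\fq,M}$. Theorem \ref{A} (1) applies to $(\fg,M)\to(\fg,K)$. So we may assume $K=M$. Then $\sigma$ is a split injection of $k$-modules with cokernel $\fg/\fq$. Hence the natural map $L_j\to S^j(\fg/\fq)$ is a homotopy equivalence over $k$. The $\mu$-weights of $S^j(\fg/\fq)$ are at most $-j$.

Since $\mu$ is central, $D(M)$ is the product of its subcategories of fixed $\mu$-weight. Let the weights of $V$ be at least $w_0$. The same then holds for $V\Lt k'$. Fix a weight $w$ and an integer $n\geq\max(0,w-w_0)$.

Let $Q$ be a complex of $M$-modules of weight $w$. For $j>n$, the weights of $S^j(\fg/\fq)\otimes Q$ are less than $w_0$. By \eqref{gr}, there are no nonzero morphisms from $(\Phi_j/\Phi_{j-1})(Q)$ to shifts of $V$ or $V\Lt k'$. Passing to extensions and a homotopy colimit, we get the same for $(\Phi_\infty/\Phi_n)(Q)$. By Lemma \ref{formal} (2), $\Phi_\infty^r\to\Phi_n^r$ is an isomorphism in weight $w$, both at $V$ and at $V\Lt k'$. Lemma \ref{finite} now shows that $\pi_{V,k'}$ is an isomorphism in weight $w$. Since $w$ is arbitrary, the theorem follows.\qed

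\subsection{Examples}\label{examples}
\begin{ex}[Smoothness in Theorem \ref{A}]
Let $M$ and $K$ be trivial, $\fg=0$, and $\fq=k/a$ be abelian for some $a\in k$. Then $N=0$, $U=U(\fq)=k[x]/(ax)$, and $\bR I=\bR\Hom_U(k,-)$. There is an exact sequence
\[0\to\fb\to U\xrightarrow{a}U\xrightarrow{x}U\to k\to0,\qquad\fb=\Ann_k(a)\oplus xU.\]

Take $k=\bZ[a,b_1,b_2,\ldots]/(ab_1,ab_2,\ldots)$. Then $\fb$ is the union of a strictly increasing sequence of ideals $\fb_n$. The natural map $\fb\to\oplus\fb/\fb_n$ shows that $\Hom_U(\fb,-)$ does not commute with countable sums of modules. By the exact sequence, neither does $\bR I$. So base change along $k\to k[t]$ fails on $D^+(\fq,M)$, although Variant \ref{D} applies to $I$.

Take instead $k=\bZ$ and $a=2$. The resolution of $k$ continues periodically, so $R^{2i}I(\bZ)=\bZ/2$ for all $i\geq1$. The cohomology of the Lie algebra $\fq\otimes\bF_2$ over $\bF_2$ vanishes above degree $1$. Hence $\bR I(\bZ)\Lt\bF_2\not\simeq\bR I_{\bF_2}(\bF_2)$.
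\end{ex}

\begin{ex}[The Noetherian hypothesis in Theorem \ref{B}]
Let $k$ be the ultrapower of $\bZ$ along a nonprincipal ultrafilter on $\bN$. It is a domain but not a field, and any countable set of its nonzero elements has a nonzero common multiple. Let $M$ and $K$ be trivial, $\fq=0$, and $\fg=k$. Then $Z=\Spec k$, and $I(V)=V^\bN$ is exact and commutes with $-\otimes\Frac k$. So base change along $k\to\Frac k$ holds on $D(\fq,M)$, although $\Frac k$ is not finitely generated over $k$.
\end{ex}

\begin{ex}[Critical pairs depend on the group]\label{exgroup}
Let $k=\bZ$, and let $(\fq,M)$ be trivial. Let $K$ be $\bG_a$ or $\bG_m$, acting trivially on $\fg=\bZ x$, and send the standard generator of $\fk$ to $2x$. Then $N=\bZ/2$ in both cases.

For $K=\bG_a$, the element $2x$ is locally nilpotent on every $(\fg,K)$-module. So finitely generated torsion-free modules are finitely generated over $\bZ$, and $(0)\subset(2)$ is not critical. By Theorem \ref{C}, base change to a flat algebra $k'$ holds exactly when $k'/2k'$ is finite. In particular, it holds for $\bQ$ and $\bC$, although (i) fails.

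For $K=\bG_m$, let $X=\bZ[1/2]$ have weight $1$, with $x$ acting by $1/2$. This module shows that $(0)\subset(2)$ is critical. Base change to a flat algebra $k'$ now holds exactly when $\dim_{\bF_2}k'/2k'=\dim_\bQ k'\otimes\bQ<\infty$. In particular, it fails for $\bQ$ and $\bC$.
\end{ex}

\end{document}
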